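\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\rr}{\mathsf r}
\newcommand{\sss}{\mathsf s}

\title{Khovanov homology of arborescent knots has full support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the diagonals occupied by the reduced Khovanov homology of an arborescent knot are consecutive, over every field. More generally, we show that gluing two tangles along a Conway sphere cannot create a gap unless a rational closure of one of them already has one.
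\end{abstract}

\section{Introduction}
Khovanov homology \cite{Kh1,Kh2} is usually displayed along the diagonals on which the grading $\delta=\frac{q}{2}-h$ is constant. The reduced homology of a non-split alternating link lies on one diagonal \cite{Lee}, as does that of a quasi-alternating link \cite{MO}. In general the distance between the outermost diagonals is bounded by the Turaev genus \cite{CKS}. Much less is known about the diagonals in between. Kotelskiy, Watson and Zibrowius \cite{KWZ2} use the term \emph{full support} for the property that none of them is empty. Under this assumption a link is thin as soon as the dimension of its reduced homology equals its determinant. It appears to be unknown whether Khovanov homology always has full support. The corresponding statement for knot Floer homology is false; see the appendix.

Here we prove full support for all arborescent knots over any field, and for all arborescent links in characteristic two. The rational tangles at the leaves of the arborescent diagram may be replaced by arbitrary alternating tangles. No bound on the width can give this, since these knots have unbounded width. The main step holds for arbitrary tangles $T_1$ and $T_2$: if all their rational closures have full support, then so does $T_1\cup T_2$. We do not settle the question for all knots. What we obtain in general is a reduction to diagrams made by filling a single basic polyhedron with rational tangles.

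The closest earlier work is the gluing theorem for thin links in \cite{KWZ2}, which concerns homology lying on a single diagonal. As there, we use the multicurve invariants of \cite{KWZ1} and the fact that their components are linear \cite{KWZ3}. The idea of recording the slope and the grading of a linear curve in one ordered parameter also comes from \cite{KWZ2}. Our new ingredient is Lemma~\ref{lemma-ladder}. It controls the effect on all diagonals at once of the pairs of parallel curves whose Floer homology vanishes.

\paragraph{Outline.}
Section~\ref{sec-delta} fixes conventions and treats unions of two alternating tangles. Section~\ref{sec-curves} collects the results on multicurves that we use. In Section~\ref{sec-ladders} we replace a multicurve by a finite set of labelled real numbers and determine when two such sets can produce a gap. The gluing statement (Proposition~\ref{prop-gluing}) and the main result (Theorem~\ref{thm-main}) are proved in Section~\ref{sec-main}. The appendix records a gap in knot Floer homology.

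\section{The \texorpdfstring{$\delta$}{delta}-grading}\label{sec-delta}

\paragraph{Full support.}
Fix a field $\Bbbk$. For a link $L$ with a basepoint, let $\Khr(L)$ and $\Kh(L)$ be its reduced and unreduced Khovanov homology over $\Bbbk$. We regard $\delta$ as a relative $\Z$-grading, so orientations play no role. We use three standard facts.
\begin{itemize}
\item[(a)] The space $\Khr(L)$ is never zero.
\item[(b)] Its $\delta$-graded Euler characteristic is $\pm\det(L)$, which is odd when $L$ is a knot.
\item[(c)] It does not depend on the basepoint if $L$ is a knot \cite{Kh2} or if $\mathrm{char}\,\Bbbk=2$ \cite{Sh}.
\end{itemize}

\begin{defn}
The \emph{support} of a $\Z$-graded vector space is the set of degrees in which it is non-zero. A based link $L$ has \emph{full support} if the support of $\Khr(L)$ is an interval of integers. It is \emph{thin} if that support is one point.
\end{defn}

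\begin{lemma}\label{lemma-unreduced}
If $L$ has full support, then the support of $\Kh(L)$ is an interval. A split union of links with full support has full support.
\end{lemma}

\begin{proof}
In the long exact sequence relating $\Kh(L)$ to two copies of $\Khr(L)$, the connecting map is an endomorphism of $\Khr(L)$ of bidegree $(h,q)=(1,2)$. It preserves $\delta$ and is nilpotent. Its kernel and cokernel are therefore non-zero on every diagonal occupied by $\Khr(L)$. Thus the support of $\Kh(L)$ is the union of the support of $\Khr(L)$ and its translate by one. The second claim follows from $\Khr(L\sqcup L')\cong\Khr(L)\otimes\Kh(L')$, where the basepoint is on $L$.
\end{proof}

\paragraph{Alternating tangles.}
All tangles have four ends and may have closed components. We call a tangle diagram \emph{alternating} if all its crossings have the same sign with respect to a checkerboard coloring. For connected diagrams this is the usual notion. Every rational tangle has an alternating diagram. We write $T_1\cup T_2$ for a link cut by a sphere into tangles $T_1$ and $T_2$.

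The next lemma is essentially a case of the Turaev genus bound. We include the short argument.

\begin{lemma}\label{lemma-two-leaves}
If $T_1$ and $T_2$ have alternating diagrams, then $T_1\cup T_2$ has full support, for any basepoint.
\end{lemma}

\begin{proof}
Suppose first that the resulting link diagram is connected. By \cite{We,CK}, the reduced homology is computed by a complex whose generators are the Kauffman states with one circle. Up to a constant, the $\delta$-degree of a state is half its number of $B$-smoothings.

Fix a checkerboard coloring. For a one-circle state, let $a_i$ be the number of crossings of $T_i$ at which the smoothing joins the black corners. In the disk containing $T_i$ the state consists of two arcs. The black part of that disk therefore has Euler characteristic $\chi_i\in\{1,2\}$, and $\chi_1+\chi_2=3$ because the four arcs form one circle. Moreover, $\chi_i+a_i$ does not depend on the state. Hence the pair $(a_1,a_2)$ takes at most two values, and these differ by $(1,-1)$.

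Since $T_i$ is alternating, its number of $B$-smoothings is either always $a_i$ or always a constant minus $a_i$. The total number of $B$-smoothings thus takes either one value or two values differing by $2$. So the homology lies on at most two adjacent diagonals.

If the diagram is disconnected, apply this argument to each connected piece. A piece meeting the separating circle in fewer than four points gives a single diagonal. Lemma~\ref{lemma-unreduced} then finishes the proof.
\end{proof}

\section{Generalities on multicurves}\label{sec-curves}

\paragraph{Linear curves.}
Let $S$ be the four-punctured sphere, viewed as the quotient of $\R^2\setminus\Z^2$ by the group generated by half-turns about lattice points. Directions of lines in the plane descend to $S$. One puncture is distinguished and denoted by $*$.

For each $\alpha\in\Q\cup\{\infty\}$ there are two disjoint straight arcs of slope $\alpha$ joining the punctures in pairs. Let $P^{\sss}_\alpha\subset S$ be a thin neighborhood of the arc ending at $*$, together with punctured disks about its ends. Define $P^{\rr}_\alpha$ in the same way from the other arc. These are disjoint essential pairs of pants.

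\begin{defn}
A primitive closed immersed curve in $S$ is \emph{linear of slope $\alpha$ and type $\tau\in\{\rr,\sss\}$} if
\begin{itemize}
\item[(i)] it has representatives whose tangent lines are everywhere arbitrarily close to the direction of slope $\alpha$;
\item[(ii)] it is homotopic to a curve in $P^\tau_\alpha$ which is not peripheral in $P^\tau_\alpha$.
\end{itemize}
\end{defn}

The rational curves $\rr_n(\alpha)$ and the special curves $\sss_{2n}(\alpha)$ of \cite{KWZ2,KWZ3} are linear of types $\rr$ and $\sss$ respectively.

Let $L=T_1\cup T_2$ be based at one of its four points on the separating sphere. Identify the punctured sphere with $S$ so that the basepoint is $*$. Write $\Gamma(T_2)$ for the multicurve $\Khr(T_2;\Bbbk)$ of \cite{KWZ1}, and $\Gamma(T_1)$ for the mirror image of $\Khr(T_1;\Bbbk)$. Each is a finite collection of graded closed curves with local systems in $S$. Up to a grading shift, each depends only on the tangle on its own side of the sphere.

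\begin{thm}[Kotelskiy--Watson--Zibrowius]\label{thm-KWZ}
The following statements hold over any field.
\begin{itemize}
\item[(i)] \cite{KWZ1} There is an isomorphism of relatively $\delta$-graded vector spaces
\[
\Khr(L)^{\oplus 2}\cong\bigoplus_{\gamma\in\Gamma(T_1)}\ \bigoplus_{\gamma'\in\Gamma(T_2)}\HF(\gamma,\gamma').
\]
\item[(ii)] \cite{KWZ3} Every component of $\Gamma(T_1)$ and of $\Gamma(T_2)$ is a rational or special curve, possibly with a local system. In particular it is linear.
\item[(iii)] \cite{KWZ1,KWZ3} If $Q$ is a rational tangle, on either side of the sphere, then $\Gamma(Q)$ is one curve of type $\rr$. Every slope occurs. The way in which $Q$ pairs the four ends is determined by the class of the slope in $\mathbb P^1(\mathbb F_2)$, and the three classes give the three pairings.
\end{itemize}
\end{thm}

By (i) and fact (a), these multicurves are non-empty.

\paragraph{Phases.}
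We recall how the Floer homology in (i) is computed; see \cite[Section 5]{KWZ1}. Its complex is generated by the intersection points, each tensored with the local systems. Let $m$ and $m'$ be the ranks of the local systems. If the underlying curves are not homotopic, then $\dim\HF(\gamma,\gamma')$ is $mm'$ times their minimal intersection number. If they are homotopic, it is at least $2mm'$ times the minimal self-intersection number.

The $\delta$-grading is the grading defined by a constant line field on $S$, in the sense of \cite[Section 2.1]{HKK}. Indeed, the saddle and dot generators of the algebra of \cite{KWZ1} have $\delta$-degrees $-\frac12$ and $-1$, and they correspond to chords turning through the angles $\frac\pi2$ and $\pi$. A graded curve thus carries a continuous real function $\theta$ such that its tangent line makes the angle $\pi\theta$ with the horizontal. Up to an overall sign and shift, an intersection point of $\gamma$ and $\gamma'$ has degree $\lfloor\theta'-\theta\rfloor$.

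On a linear curve, $\theta$ can be made arbitrarily close to a constant $\varphi(\gamma)\in\R$, which we call the \emph{phase}. Two linear curves have the same slope exactly when their phases differ by an integer. The next lemma restates grading properties from \cite{KWZ2} in the form we need.

\begin{lemma}\label{lemma-pairing}
Let $\gamma$ and $\gamma'$ be graded linear curves with local systems, and put $d=\varphi(\gamma')-\varphi(\gamma)$.
\begin{itemize}
\item[(i)] If $d\notin\Z$, the support of $\HF(\gamma,\gamma')$ is $\{\lfloor d\rfloor\}$.
\item[(ii)] If $d\in\Z$ and the types differ, then $\HF(\gamma,\gamma')=0$.
\item[(iii)] If $d\in\Z$ and the types agree, the support is $\{d-1,d\}$ and the Euler characteristic is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Choose representatives on which $\theta$ and $\theta'$ are nearly constant. All intersection points then have degree $\lfloor d\rfloor$ if $d\notin\Z$, and degree $d-1$ or $d$ otherwise.

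Lift the curves to the torus $\R^2/(2\Z)^2$, and orient the lifts in the directions $e^{i\pi\theta}$ and $e^{i\pi\theta'}$. An intersection point of degree $k$ has two lifts, both of sign $(-1)^k$. The homology class of each lifted curve is a non-zero multiple of its slope vector. So the Euler characteristic of $\HF(\gamma,\gamma')$ vanishes if and only if the slopes agree. This proves (i).

In case (ii), the curves are non-homotopic and can be moved into the disjoint subsurfaces $P^\rr_\alpha$ and $P^\sss_\alpha$.

In case (iii), they are non-peripheral curves in the same essential pair of pants. Such a curve has an essential self-intersection and fills the pair of pants, so any two of them intersect essentially. Hence $\HF(\gamma,\gamma')\neq0$, whatever the local systems are. As the Euler characteristic vanishes, both degrees occur.
\end{proof}

\section{Configurations and ladders}\label{sec-ladders}

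\paragraph{Configurations.}
Lemma~\ref{lemma-pairing} suggests the following definitions.

\begin{defn}\label{def-configuration}
A \emph{configuration} is a finite non-empty subset $X\subset\R\times\{\rr,\sss\}$. The coordinates of an element are its \emph{phase} and its \emph{type}. We write $\bar X\subset\R$ for the set of phases.
\begin{itemize}
\item[(i)] We call $X$ \emph{tight} if consecutive elements of $\bar X$ differ by at most $1$.
\item[(ii)] We call $X$ a \emph{ladder of type $\tau$} if $X=\{x,x+1,\dots,x+m\}\times\{\tau\}$ for some $x\in\R$ and $m\geq0$.
\item[(iii)] For configurations $X$ and $Y$, let $\Sigma(X,Y)$ be the set of integers $k$ for which there are $(x,\tau)\in X$ and $(y,\tau')\in Y$ satisfying either
\[
k<x+y<k+1,\qquad\text{or}\qquad x+y\in\{k,k+1\}\ \text{ and }\ \tau=\tau'.
\]
\end{itemize}
\end{defn}

Given $L=T_1\cup T_2$, let $X(T_1)$ consist of the pairs $(-\varphi(\gamma),\text{type of }\gamma)$ for $\gamma\in\Gamma(T_1)$. Let $X(T_2)$ consist of the pairs $(\varphi(\gamma'),\text{type of }\gamma')$ for $\gamma'\in\Gamma(T_2)$. Theorem~\ref{thm-KWZ} and Lemma~\ref{lemma-pairing} give
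\begin{equation}\label{eqn-support}
\mathrm{supp}\,\Khr(L)=\Sigma\bigl(X(T_1),X(T_2)\bigr)
\end{equation}
up to sign and translation.

\paragraph{The ladder lemma.}
Tightness alone does not make $\Sigma(X,Y)$ an interval.

\begin{eg}
The configurations
\[
X=\{(-\tfrac12,\rr),\,(0,\sss),\,(1,\sss),\,(\tfrac32,\rr)\},\qquad Y=\{(0,\rr)\}
\]
are tight, but $\Sigma(X,Y)=\{-1,1\}$.
\end{eg}

Here $Y$ is a ladder. This is the only way in which a gap can arise.

\begin{lemma}\label{lemma-ladder}
Let $X$ and $Y$ be tight configurations. If $\Sigma(X,Y)$ is non-empty and is not an interval, then $X$ or $Y$ is a ladder.
\end{lemma}

\begin{proof}
After translating $X$ by an integer, we may assume that $\Sigma(X,Y)$ omits $0$ and has both positive and negative elements. Omitting $0$ means the following.
\begin{itemize}
\item[(1)] No sum $x+y$ with $x\in\bar X$ and $y\in\bar Y$ lies strictly between $0$ and $1$.
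\item[(2)] If $(x,\tau)\in X$, $(y,\tau')\in Y$ and $x+y\in\{0,1\}$, then $\tau\neq\tau'$.
\end{itemize}
Tightness and (1) give two further rules for $x\in\bar X$ and $y\in\bar Y$.
\begin{itemize}
\item[(3)] Suppose $x+y=0$. Then $x+1\in\bar X$ unless $x=\max\bar X$, and $y+1\in\bar Y$ unless $y=\max\bar Y$.
\item[(4)] Suppose $x+y=1$. Then $x-1\in\bar X$ unless $x=\min\bar X$, and $y-1\in\bar Y$ unless $y=\min\bar Y$.
\end{itemize}
For instance, if $x+y=0$ and $x'$ is the next phase above $x$, then $0<x'+y\leq1$, so $x'=x+1$.

Since $\Sigma(X,Y)$ has elements of both signs, $\min\bar X+\min\bar Y\leq0$ and $\max\bar X+\max\bar Y\geq1$. Pass from the first pair of phases to the second by raising one phase at a time to the next one. The sum grows by at most $1$ at each step and avoids the open interval $(0,1)$. Hence there is a pair $(x_0,y_0)$ with $x_0+y_0=0$.

Consider the sequence
\begin{equation}\label{eqn-zigzag}
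\dots,\ (x_0-1,y_0+1),\ (x_0,y_0+1),\ (x_0,y_0),\ (x_0+1,y_0),\ (x_0+1,y_0-1),\ \dots,
\end{equation}
whose coordinate sums are alternately $0$ and $1$. Take the longest run of consecutive terms that contains $(x_0,y_0)$ and lies in $\bar X\times\bar Y$. Let $I$ and $J$ be the sets of first and second coordinates in this run. Both are arithmetic progressions with difference $1$.

If $x$ and $x+1$ lie in $I$, the run contains $(x,-x)$, so by (1) no phase of $X$ lies strictly between them. The same holds for $J$. Therefore
\begin{equation}\label{eqn-IJ}
I=\bar X\cap[\min I,\max I],\qquad J=\bar Y\cap[\min J,\max J].
\end{equation}
Consecutive terms of the run share a coordinate. By (2), all elements of $X$ with phase in $I$ have one type, and all elements of $Y$ with phase in $J$ have the other. Sums of such phases are integers. Thus pairs with phases in $I\times J$ contribute nothing to $\Sigma(X,Y)$.

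Let $a=\min I+\max J$ and $b=\max I+\min J$ be the coordinate sums of the first and last terms of the run. Since the run cannot be extended, (3) and (4) give
\[
\begin{aligned}
a=0&\ \Longrightarrow\ \max J=\max\bar Y, &\qquad a=1&\ \Longrightarrow\ \min I=\min\bar X,\\
b=0&\ \Longrightarrow\ \max I=\max\bar X, &\qquad b=1&\ \Longrightarrow\ \min J=\min\bar Y.
\end{aligned}
\]

Suppose that $a=b=0$, and let $x\in\bar X$ and $y\in\bar Y$ satisfy $x+y>0$. Then
\[
x>-\max\bar Y=\min I,\qquad y>-\max\bar X=\min J.
\]
So $(x,y)\in I\times J$ by \eqref{eqn-IJ}. It follows that $\Sigma(X,Y)$ has no positive element, a contradiction.

Suppose that $a=b=1$, and let $x+y<1$. Then
\[
x<1-\min\bar Y=\max I,\qquad y<1-\min\bar X=\max J,
\]
and again $(x,y)\in I\times J$. Now $\Sigma(X,Y)$ has no negative element, another contradiction.

Two cases remain. If $(a,b)=(1,0)$, then $I=\bar X$ and $X$ is a ladder. If $(a,b)=(0,1)$, then $J=\bar Y$ and $Y$ is a ladder.
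\end{proof}

\section{Full support for arborescent knots}\label{sec-main}

\paragraph{Gluing.}
Let $L=T_1\cup T_2$ be based on the separating sphere. The \emph{rational closures} of $T_1$ and $T_2$ are the links $T_1\cup Q$ and $Q\cup T_2$ with $Q$ a rational tangle, taken with the same basepoint.

\begin{prop}\label{prop-gluing}
\begin{itemize}
\item[(i)] If every rational closure of $T_1$ and of $T_2$ has full support, then $L$ has full support.
\item[(ii)] If $L$ is a knot, it suffices to assume this for the rational closures that are knots.
\end{itemize}
\end{prop}

\begin{proof}
Put $X=X(T_1)$ and $Y=X(T_2)$. By Theorem~\ref{thm-KWZ}(iii), a rational tangle $Q$ put in place of $T_2$ has configuration $\{(\psi,\rr)\}$, where $\psi$ may be changed by any integer. Call $\psi$ \emph{admissible} if it arises from a closure $T_1\cup Q$ covered by the hypothesis. The admissible numbers are dense in $\R$. In case (ii), this is because two of the three classes of slopes in $\mathbb P^1(\mathbb F_2)$ give knots, and each class is dense.

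We first show that $X$ is tight. Suppose that $x<x'$ are consecutive phases with $x'-x>1$. Choose an admissible $\psi$ such that
\[
x+\psi<0,\qquad x'+\psi>1,
\]
and neither of these numbers is an integer. Then $\Sigma(X,\{(\psi,\rr)\})$ omits $0$ and has elements of both signs. By \eqref{eqn-support}, this contradicts the hypothesis. The same argument shows that $Y$ is tight.

By Lemma~\ref{lemma-ladder}, we are done unless one configuration is a ladder. The two sides play symmetric roles, so suppose that
\[
Y=\{y,y+1,\dots,y+m\}\times\{\tau\}.
\]
All components of $\Gamma(T_2)$ then have the same slope $\alpha$. Let $Q_1$ and $Q_2$ be the rational tangles, on the sides of $T_1$ and $T_2$ respectively, whose curves have slope $\alpha$.

If $\tau=\sss$, then $\Khr(Q_1\cup T_2)=0$ by Lemma~\ref{lemma-pairing}(ii), contrary to fact (a). So $\tau=\rr$, and
\begin{equation}\label{eqn-translates}
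\Sigma(X,Y)=\bigcup_{j=0}^m\Bigl(\Sigma\bigl(X,\{(y,\rr)\}\bigr)+j\Bigr).
\end{equation}
Up to sign and translation, $\Sigma(X,\{(y,\rr)\})$ is the support of $\Khr(T_1\cup Q_2)$. If this is an interval, so is \eqref{eqn-translates}. This proves (i).

For (ii) we must check that $T_1\cup Q_2$ is a knot. By Lemma~\ref{lemma-pairing}(iii), both $Q_1\cup T_2$ and $Q_1\cup Q_2$ have determinant zero, so neither is a knot. The tangle $T_2$ has no closed components because $L$ is a knot. Hence $T_2$, $Q_1$ and $Q_2$ all pair the four ends in the same way. Thus $T_1\cup Q_2$ has as many components as $T_1\cup T_2$, as required.
\end{proof}

\paragraph{Arborescent diagrams.}
We use the following description of the diagrams built from tangle sums and rotations \cite{Con}.

\begin{defn}
A link diagram on $S^2$ is \emph{arborescent with $m\geq2$ leaves} if it is cut by disjoint circles, each meeting it in four points, into $m$ disks and $m-2$ pairs of pants. Each pair of pants must contain six arcs and no crossings, with two arcs joining each pair of its boundary circles. The tangles in the disks are the \emph{leaves}.
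\end{defn}

The pieces and the circles form the vertices and edges of a tree whose inner vertices are trivalent. A link is arborescent in the usual sense if it has such a diagram with rational leaves.

\begin{lemma}\label{lemma-three-leaves}
A link with an arborescent diagram with three rational leaves has full support.
\end{lemma}

\begin{proof}
The link is the closure of a sum $Q_1+Q_2+Q_3$ of rational tangles. By flypes, we may move integer twists from $Q_1$ and $Q_2$ into $Q_3$ without changing the link. We may therefore assume that the fractions of $Q_1$ and $Q_2$ are positive or $\infty$. Then $Q_1+Q_2$ has an alternating diagram, and Lemma~\ref{lemma-two-leaves} applies.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
Let $L$ have an arborescent diagram whose leaves are alternating tangles. Suppose that $L$ is a knot, or that $\mathrm{char}\,\Bbbk=2$. Then $\Khr(L;\Bbbk)$ and $\Kh(L;\Bbbk)$ are each supported on consecutive diagonals. In particular, every arborescent knot has full support over every field.
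\end{thm}

\begin{proof}
By Lemma~\ref{lemma-unreduced} it is enough to treat $\Khr$. We work among all links if $\mathrm{char}\,\Bbbk=2$, and among knots otherwise. In either class, fact (c) lets us put the basepoint on any of the cutting circles. Proposition~\ref{prop-gluing} then reduces the claim for $L$ to the claim for rational closures that belong to the same class.

We use induction on the pair $(m,n)$, ordered lexicographically, where $m$ is the number of leaves and $n$ is the number of non-rational leaves. The case $m=2$ is Lemma~\ref{lemma-two-leaves}, and the case $(3,0)$ is Lemma~\ref{lemma-three-leaves}.

Suppose that $m=3$ and $n>0$. Cut along the boundary of a non-rational leaf. The rational closures of that leaf have two leaves. The rational closures of its complement have three leaves, of which $n-1$ are non-rational.

Suppose that $m\geq4$. The tree then has an edge joining two inner vertices, and the corresponding circle has at least two leaves on each side. A rational closure of either side replaces at least two leaves by one rational leaf, so it has fewer than $m$ leaves.

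In both cases the new leaves have alternating diagrams. The closures have full support by induction, and hence so does $L$.
\end{proof}

Links with $\dim\Khr(L)=\det(L)$ are called \emph{A-links} in \cite{KWZ2}.

\begin{cor}
For $L$ and $\Bbbk$ as in Theorem~\ref{thm-main}, we have $\dim\Khr(L;\Bbbk)=\det(L)$ if and only if $L$ is thin over $\Bbbk$.
\end{cor}

\begin{proof}
By fact (b), the equality holds exactly when all degrees in the support have the same parity. An interval with this property is a single point.
\end{proof}

\paragraph{General knots.}
Every knot is obtained from a connected four-valent graph on $S^2$ by inserting a rational tangle at each vertex. A crossing is such a tangle, so any diagram with crossings will do.

\begin{cor}
Suppose that some knot fails to have full support over $\Bbbk$. Then there is such a knot obtained by inserting rational tangles into a graph $G$ with the following property: every circle meeting $G$ transversely in four points has at most one vertex on one of its sides.
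\end{cor}

\begin{proof}
Among all presentations of knots without full support, choose one whose graph has the fewest vertices. Suppose that a circle meeting the graph in four points has at least two vertices on each side. By Proposition~\ref{prop-gluing}(ii), a rational closure of one side is a knot without full support. It has a presentation in which the other side is replaced by a single vertex. This contradicts minimality.
\end{proof}

\begin{rmk}
Our argument gives no further reduction for these graphs. When $T_2$ is rational, $L$ is itself a rational closure of $T_1$, and Proposition~\ref{prop-gluing} says nothing new.
\end{rmk}

\appendix

\section{A gap in knot Floer homology}
The following computation is not used above. It shows that full support does not hold for every $\delta$-graded knot homology. The torus knot $T(5,6)$ has Alexander polynomial
\[
t^{10}-t^{9}+t^{5}-t^{3}+1-t^{-3}+t^{-5}-t^{-9}+t^{-10}.
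\]
By \cite{OS}, its knot Floer homology has one generator for each term, with the following Alexander gradings $A$ and Maslov gradings $M$:
\[
\begin{array}{c|ccccccccc}
A&10&9&5&3&0&-3&-5&-9&-10\\
M&0&-1&-2&-5&-6&-11&-12&-19&-20\\ \hline
A-M&10&10&7&8&6&8&7&10&10
\end{array}
\]
The support in the grading $\delta=A-M$ is $\{6,7,8,10\}$, which is not an interval.

\begin{thebibliography}{KWZ3}

\bibitem[CK]{CK}
A.~Champanerkar and I.~Kofman,
\emph{Spanning trees and Khovanov homology},
Proc. Amer. Math. Soc. 137 (2009), 2157--2167.

\bibitem[CKS]{CKS}
A.~Champanerkar, I.~Kofman and N.~Stoltzfus,
\emph{Graphs on surfaces and Khovanov homology},
Algebr. Geom. Topol. 7 (2007), 1531--1540.

\bibitem[Con]{Con}
J.~H. Conway,
\emph{An enumeration of knots and links, and some of their algebraic properties},
in Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem[HKK]{HKK}
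F.~Haiden, L.~Katzarkov and M.~Kontsevich,
\emph{Flat surfaces and stability structures},
Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 247--318.

\bibitem[Kh1]{Kh1}
M.~Khovanov,
\emph{A categorification of the Jones polynomial},
Duke Math. J. 101 (2000), 359--426.

\bibitem[Kh2]{Kh2}
M.~Khovanov,
\emph{Patterns in knot cohomology I},
Experiment. Math. 12 (2003), 365--374.

\bibitem[KWZ1]{KWZ1}
A.~Kotelskiy, L.~Watson and C.~Zibrowius,
\emph{Immersed curves in Khovanov homology},
arXiv:1910.14584.

\bibitem[KWZ2]{KWZ2}
A.~Kotelskiy, L.~Watson and C.~Zibrowius,
\emph{Thin links and Conway spheres},
Compos. Math. 160 (2024); arXiv:2105.06308.

\bibitem[KWZ3]{KWZ3}
A.~Kotelskiy, L.~Watson and C.~Zibrowius,
\emph{Khovanov multicurves are linear},
arXiv:2202.01460.

\bibitem[Lee]{Lee}
E.~S. Lee,
\emph{An endomorphism of the Khovanov invariant},
Adv. Math. 197 (2005), 554--586.

\bibitem[MO]{MO}
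C.~Manolescu and P.~Ozsv\'ath,
\emph{On the Khovanov and knot Floer homologies of quasi-alternating links},
Proceedings of the G\"okova Geometry-Topology Conference 2007; arXiv:0708.3249.

\bibitem[OS]{OS}
P.~Ozsv\'ath and Z.~Szab\'o,
\emph{On knot Floer homology and lens space surgeries},
Topology 44 (2005), 1281--1300.

\bibitem[Sh]{Sh}
A.~Shumakovitch,
\emph{Torsion of Khovanov homology},
Fund. Math. 225 (2014), 343--364.

\bibitem[We]{We}
S.~Wehrli,
\emph{A spanning tree model for Khovanov homology},
J. Knot Theory Ramifications 17 (2008), 1561--1574.

\end{thebibliography}
\end{document}
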